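\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Ray tracing with flat rational mirrors is undecidable in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study a light ray moving in the plane among finitely many mirrors, which are
pairwise disjoint open segments with rational endpoints. Two mirrors may share an
endpoint, and light passes through such a point. We show that these systems simulate
reversible counter machines. The counters are exponents of Gaussian primes in the
direction of the ray, and they are read and changed by rectangular rooms with
pinholes. Our main result is that ray tracing is undecidable for one fixed system of
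mirrors with integer endpoints. So are the problems of whether a rational ray
escapes, whether it is periodic, and whether one rational point illuminates another.
No curved mirrors, lenses, beam splitters, one-way gates or irrational parameters are
used.
\end{abstract}

\section{Introduction}

\subsection{Light rays as a model of computation}

The \emph{ray tracing problem} asks whether a given light ray in a given optical
system ever reaches a given point. Its computability was studied by Reif, Tygar and
Yoshida \cite{RTY}. They proved it undecidable in three dimensions, both for mirrors
given by rational quadratic equations and for refracting objects given by rational
linear equations. For more restricted systems they obtained PSPACE-hardness or
membership in PSPACE. Moore \cite{Moore} also simulated Turing machines by a particle
moving among parabolic mirrors in space. Simulations in the plane are more recent.
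Adejoh, Jakoby, Mohanty and Schindelhauer \cite{AJMS} work with parabolic walls,
one-way gates and moving parts, and Miranda and Ramos \cite{MR} with billiard tables
whose walls are curved.

These results leave open the most elementary system: finitely many flat mirrors in
the plane, with all data rational. Here the known results are positive and concern
special slopes. When the mirrors are horizontal, vertical or diagonal, a ray takes at
most eight directions, and Eppstein \cite{Epp} showed how to trace it in polynomial
time.

The usual way to simulate a Turing machine stores the tape in the digits of a
coordinate. Moving the head then requires magnifying a beam, which flat mirrors cannot
do. In this paper we store the data in the prime factorization of the direction
$a+bi$ of the ray. This has two advantages:
\begin{itemize}
\item up to conjugation and scaling, a reflection in a line parallel to a Gaussian
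integer $\gamma$ multiplies the direction by $\gamma^2$, and
\item a ray in a mirrored square with suitable pinholes leaves in a way that reveals
the residue of $b/a$ modulo a prime.
\end{itemize}
The first fact lets us change a counter, and the second lets us test it for zero.

\subsection{Our results and comparisons with other models}

In Section~\ref{sec:rooms} we build optical devices out of rectangles, and show that
any wiring diagram between devices can be realized in the plane. In
Section~\ref{sec:gates} we construct devices that compare slopes, test congruences
and multiply directions.

In Section~\ref{sec:comp} we assemble them into a reversible counter machine. We
obtain one mirror system for which ray tracing, escape and illumination are complete
for the recursively enumerable (r.e.) sets, and another for which periodicity is.
The mirrors have integer endpoints and at most eighteen slopes.

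The treatment of endpoints matters. Our mirrors are open segments, as in
\cite{OP}, and we allow their closures to touch. The simulating ray passes exactly
through such points of contact, and the proof depends on this. We prove nothing about
the variant in which a ray is absorbed when it meets an endpoint, which is the usual
convention for billiards in a polygon, or about mirrors with disjoint closures.

Several ingredients are classical. Storing counters as prime exponents and testing
them by congruences goes back to Minsky \cite{Minsky} and Conway \cite{Conway}. The
parity rule that tells which corner of a rectangle a billiard ball reaches is
folklore, and Tokarsky \cite{Tok} used parity in unfolded tables to build rooms that
cannot be illuminated. Universality of reversible two-counter machines is due to
Morita \cite{Morita}. Making a halting computation periodic by running it backwards
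is a standard technique, see for example Kari and Ollinger \cite{KO}.

\subsection{Preliminaries}

We identify the plane with $\CC$, and call the points of $\QQ(i)$ \emph{rational}.

\begin{definition}
A \emph{mirror} is an open segment with rational endpoints. A \emph{mirror system} is
a finite set of pairwise disjoint mirrors.
\end{definition}

A \emph{ray} starts at a point outside the mirrors and moves at unit speed. Whenever
it meets a mirror transversally, from either side, it is reflected by the usual law.
Otherwise it goes straight. The time reversal of a trajectory is again a trajectory.
A ray is \emph{rational} if its starting point is rational and its direction is a
positive multiple of a rational vector. It \emph{escapes} if it leaves every bounded
set. It is \emph{periodic} if it returns to its starting point with its starting
direction. A point $x$ \emph{illuminates} $y$ if some ray from $x$ passes through $y$.

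We write $\nu$ for the $2$-adic valuation on $\QQ$. A Gaussian integer $c+di$ is
\emph{odd} if $c+d$ is odd. A direction is \emph{admissible} if it is a positive
multiple of $a+bi$ for odd integers $a$ and $b$. Admissibility is preserved by
conjugation and by multiplication by an odd Gaussian integer. The reflection in the
line $\RR\gamma$ is
\begin{equation}\label{eq:refl}
Z\longmapsto \gamma^2\overline Z/|\gamma|^2 ,
\end{equation}
so it preserves admissibility when $\gamma$ is odd. An admissible direction is never
parallel to an odd Gaussian integer. The \emph{quadrants of $\gamma$} are the four
open sectors bounded by $\RR\gamma$ and $\RR i\gamma$. The \emph{standard} quadrants
are those of $1$.

\section{Two descriptions of an optical circuit}\label{sec:rooms}

We describe our systems geometrically, as arrangements of rectangles, and
combinatorially, as devices joined by wires. The result of this section is that every
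combinatorial description has a geometric realization.

\subsection{Rooms and layouts}

A \emph{room} is a closed rectangle with rational corners whose sides are parallel to
$\gamma$ and $i\gamma$ for some odd $\gamma$. It is \emph{upright} if its sides are
horizontal and vertical. An \emph{open side} is a side without its endpoints.

\begin{definition}
A \emph{layout} is a finite set of rooms with pairwise disjoint interiors, together
with a finite set of rational points called \emph{pinholes}. To obtain its mirrors,
take on each line the union of the open sides that lie on it, delete the pinholes,
and pass to connected components.
\end{definition}

Open sides on different lines cannot meet, since their rooms would then overlap.
Hence a layout defines a mirror system. A ray goes straight through every pinhole,
and it is reflected at every other point of an open side.

\begin{lemma}\label{lem:room}
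Let $\gamma$ be odd and let $w,h$ be nonzero rationals. Consider the room with a
corner $v$ and side vectors $w\gamma$ and $hi\gamma$ from $v$, and suppose its open
sides contain no pinhole. A ray that enters it at $v$ with admissible direction $Z$
reaches a corner after finitely many reflections. Moreover:
\begin{enumerate}
\item If $\nu(w)=\nu(h)$, the first corner reached is the one opposite to $v$, and
the ray arrives with direction $Z$.
\item If $\nu(w)>\nu(h)$, the first corner reached is $v+w\gamma$, and the ray
arrives with the reflection of $Z$ in $\RR\gamma$ as its direction.
\end{enumerate}
\end{lemma}

The case $\nu(w)<\nu(h)$ is obtained by replacing $\gamma$ with $i\gamma$. In
particular, a square carries every admissible ray from a corner to the opposite
corner without changing its direction. The next lemma lets us put rooms corner to
corner.

\begin{lemma}\label{lem:contact}
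Suppose a straight line passes from the interior of one rectangle to the interior of
another through a common corner. Then the rectangles meet only at that corner.
\end{lemma}

\subsection{Devices and circuits}

\begin{definition}
A \emph{device} is a layout in which some pinholes are declared \emph{ports}. Each
port must be a corner of an upright room, belong to no other room, and lie on the
boundary of the unbounded component of the complement of the rooms.
\end{definition}

The \emph{signal} of an admissible direction $a+bi$ is $|b/a|$. Thus the signals are
the positive rationals $s$ with $\nu(s)=0$. For each port and each signal, exactly
one direction with that signal points into the room at the port. We write
\[ (P,s)\to(P',s') \]
if the ray that enters at $P$ with signal $s$ stays in the rooms until it leaves them
at the port $P'$ with signal $s'$. By time reversal,
\begin{equation}\label{eq:rev}
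(P,s)\to(P',s')\quad\text{implies}\quad (P',s')\to(P,s).
\end{equation}
The simplest device is the \emph{plain square}, an upright square with ports at its
lower left and upper right corners. It transmits every signal unchanged.

\begin{definition}
A \emph{circuit} is a finite family of devices, together with a set of disjoint pairs
of ports called \emph{wires}. A port that belongs to no wire is \emph{free}.
\end{definition}

By definition, a signal that leaves a device at one end of a wire enters at the other
end unchanged. This extends the relation $\to$ to the free ports of a circuit, and
\eqref{eq:rev} remains true. No planarity is required of a circuit, so circuits can
be freely combined into larger ones.

\subsection{From circuits to mirrors}

\begin{theorem}\label{thm:wire}
Every circuit is realized by a layout consisting of disjoint translates of its
devices and of additional upright rooms. That is, the devices act as they do in
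isolation, and a ray that leaves one end of a wire with signal $s$ travels through
additional rooms only and enters the other end with signal $s$.

Suppose moreover that the circuit contains a plain square whose lower left port is
free, and another whose upper right port is free. Then, for some integer $L$, these
can be taken to be $[0,1]^2$ and $[L-1,L]^2$, with all other rooms in $(0,L)^2$.
\end{theorem}

A wire is realized by a chain of rectangles as in Figure~\ref{fig}. The first case of
Lemma~\ref{lem:room} moves the ray along the chain, the second case turns it, and the
two diagonals of a square provide a crossing.

\begin{figure}[t]
\centering
\begin{tikzpicture}[hole/.style={circle,draw,fill=white,inner sep=1pt}]
\begin{scope}
\draw (0,0) rectangle (.6,.6);
\draw (.6,.6) rectangle (1.2,1.2);
\draw (1.2,1.2) rectangle (2,1.6);
\draw (2,1.2) rectangle (2.6,.6);
\foreach \x/\y in {0/0,.6/.6,1.2/1.2,2/1.2,2.6/.6} \node[hole] at (\x,\y) {};
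\end{scope}
\begin{scope}[shift={(4.4,.5)},scale=.42]
\draw (0,0)--(2,1)--(1,3)--(-1,2)--cycle;
\draw (0,0)--(1,-2)--(3,-1)--(2,1);
\draw (-.8,-.8) rectangle (0,0);
\draw (1,3) rectangle (1.8,3.8);
\draw (3,-1) rectangle (3.8,-.2);
\foreach \x/\y in {-.8/-.8,0/0,1/3,1.8/3.8,3/-1,3.8/-.2} \node[hole] at (\x,\y) {};
\end{scope}
\begin{scope}[shift={(7.6,-.1)},scale=.7]
\draw (0,0) rectangle (3,3);
\draw (.667,-.333) rectangle (1,0);
\node[hole] at (1,0) {}; \node[hole] at (.667,-.333) {};
\foreach \y in {1,2} {
  \foreach \e in {-.333,.333} {
    \draw (0,\y) rectangle (-.333,\y+\e);
    \draw (3,\y) rectangle (3.333,\y+\e);
    \node[hole] at (-.333,\y+\e) {}; \node[hole] at (3.333,\y+\e) {}; }
  \node[hole] at (0,\y) {}; \node[hole] at (3,\y) {}; }
\end{scope}
\end{tikzpicture}
\caption{A wire with a turn, the threshold gate for $\gamma=2+i$, and the residue
gate for $p=3$. Circles mark pinholes.}
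\label{fig}
\end{figure}

\section{Three gates and the circuits they generate}\label{sec:gates}

Besides plain squares we use three kinds of device. Each consists of one or two large
rooms, with small upright squares attached at pinholes. In each small square, the
corner opposite to the point of attachment is a port. The points of attachment and
the ports are the only pinholes.

\subsection{Comparing slopes}

\begin{definition}
Let $\gamma=c+di$ be odd, with $c,d>0$, and let $D=\{x+iy : 0\le x,y\le1\}$. The
\emph{threshold gate} for $d/c$ has the large rooms $\gamma D$ and $-i\gamma D$. Its
input square has upper right corner $0$. Its two output squares have lower left
corners $(1+i)\gamma$ and $(1-i)\gamma$.
\end{definition}

\begin{lemma}\label{lem:threshold}
If its three upright squares are small enough, the threshold gate is a device. It
sends every signal $s$ unchanged from the input to the first output if $s>d/c$, and
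to the second output if $s<d/c$. No signal equals $d/c$.
\end{lemma}

\subsection{Testing congruences}

\begin{definition}
Let $p$ be an odd prime. The \emph{residue gate} for $p$ has the large room
$[0,p]^2$. Its input square $[\frac23,1]\times[-\frac13,0]$ is attached at $(1,0)$.
At each of the points $(0,y)$ and $(p,y)$ with $y\in\{1,\dots,p-1\}$, two output
squares of side $\frac13$ are attached outside the large room, one above the point
and one below it. The port of the upper square has the \emph{label} $-y \bmod p$, and
the port of the lower square has the label $y\bmod p$.
\end{definition}

A signal is \emph{prime to $p$} if $p$ divides neither its numerator nor its
denominator. It then has a nonzero residue modulo $p$.

\begin{lemma}\label{lem:residue}
The residue gate is a device. It sends every signal $s$ prime to $p$ unchanged from
the input to an output whose label is $s\bmod p$.
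\end{lemma}

The gate has many outputs, but further copies of it, traversed backwards, collect
them again.

\begin{proposition}\label{prop:switch}
For every odd prime $p$ and every set $R$ of residues modulo $p$, there is a circuit
with free ports $P$, $P_{\mathrm{yes}}$ and $P_{\mathrm{no}}$ such that, for all
signals $s$ prime to $p$,
\[ (P,s)\to(P_{\mathrm{yes}},s)\ \text{ if } s\bmod p\in R,\qquad
   (P,s)\to(P_{\mathrm{no}},s)\ \text{ otherwise}. \]
\end{proposition}

We call this circuit the \emph{$(p,R)$-switch}.

\subsection{Multiplying directions}

\begin{definition}
Let $\gamma$ be odd. Let $I$ be a nonempty open sector contained in a standard
quadrant $Q$ and in a quadrant $Q'$ of $\gamma$, and suppose its reflection in
$\RR\gamma$ is contained in a standard quadrant $Q''$. The \emph{reflector} for
$(\gamma,I)$ has one large room. This room has a corner at $0$ and side vectors
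$u=\pm2\gamma$ and $\pm i\gamma$, with the signs for which they span $Q'$. The input
square is attached at $0$ in the quadrant $-Q$, and the output square is attached at
$u$ in the quadrant $u+Q''$.
\end{definition}

\begin{lemma}\label{lem:reflector}
If its two upright squares are small enough, the reflector is a device. For every
admissible $Z\in I$, it turns the signal of $Z$ at the input into the signal of
$\gamma^2\overline Z$ at the output.
\end{lemma}

A signal does not record the sign of the slope, so we record the sign by the choice
of a port. A \emph{cable} is an ordered pair of free ports. An admissible direction
$Z$ \emph{enters} or \emph{leaves} a cable if its signal does so at the first port
when the slope of $Z$ is positive, and at the second port when the slope is negative.
This depends only on the line $\RR Z$. Two cables are joined by a pair of wires.

\begin{theorem}\label{thm:mult}
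For every odd $\gamma$ there is a circuit with two cables such that, whenever an
admissible direction $Z$ enters the first cable, $\gamma^2Z$ leaves the second.
\end{theorem}

The proof cuts the circle of lines into finitely many arcs and uses one reflector for
each arc. The images of the arcs are disjoint, so threshold gates traversed backwards
can merge them. We call the circuit the \emph{multiplier} for $\gamma$. By
\eqref{eq:rev}, it divides by $\gamma^2$ when used in the other direction.

\section{Decision problems}\label{sec:comp}

\subsection{Upper bounds}

For a mirror system we consider four problems. \emph{Ray tracing} asks whether a
given rational ray passes through a given rational point. \emph{Escape} and
\emph{periodicity} ask whether a given rational ray escapes or is periodic.
\emph{Illumination} asks whether one given rational point illuminates another.

\begin{proposition}\label{prop:re}
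In any mirror system, a ray is reflected finitely many times in finite time. The four
problems are recursively enumerable.
\end{proposition}

\subsection{Counter machines}

A \emph{two-counter machine} has a finite set of states and a finite set of
instructions $(q,j,x,q')$, where $q$ and $q'$ are states, $j\in\{1,2\}$ and
$x\in\{+,-,0,\mathsf Z,\mathsf P\}$. Its configurations are triples $(q,n_1,n_2)$
with $n_1,n_2\in\NN$. An instruction changes the state from its \emph{source} $q$ to
its \emph{target} $q'$. The operation $+$ increments $n_j$, the operation $-$
decrements it, and the others leave it unchanged. The operation $\mathsf Z$ applies
only if $n_j=0$, while $\mathsf P$ and $-$ apply only if $n_j>0$.

We call the machine \emph{reversible} if any two distinct instructions with the same
source, or with the same target, are a $\mathsf Z$ and a $\mathsf P$ instruction on
the same counter. This includes determinism. The following statement is Morita's
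reversible simulation, applied to a counter machine of Minsky that recognizes $S$.

\begin{theorem}[\cite{Minsky,Morita}]\label{thm:morita}
For every r.e.\ set $S\subseteq\NN$ there is a reversible two-counter machine, with a
state $q_0$ that is not a target and a state $q_f$ that is not a source, whose run
from $(q_0,2^k,0)$ reaches $q_f$ if $k\in S$ and is infinite otherwise.
\end{theorem}

Put $\gamma_1=2+i$ and $\gamma_2=3+2i$. These are odd Gaussian primes of norms
$p_1=5$ and $p_2=13$. We encode the counters by the direction
\[ Z(n_1,n_2)=(1+i)\,\gamma_1^{2n_1}\gamma_2^{2n_2}
             =(1+i)(3+4i)^{n_1}(5+12i)^{n_2}. \]

\begin{lemma}\label{lem:code}
Write $Z(n_1,n_2)=a+bi$. Then $a$ and $b$ are prime to $2$, $5$ and $13$. We have
$(b/a)^2\equiv-1\pmod{p_j}$ if and only if $n_j>0$. If $n_1>0$, then
$b/a\equiv3\pmod5$.
\end{lemma}

Multipliers therefore change the counters and switches test them. Where two
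instructions have the same target, reversibility lets a switch traversed backwards
merge their paths.

\begin{proposition}\label{prop:sim}
For every machine as in Theorem~\ref{thm:morita}, there is a circuit with free ports
$P$ and $P'$ that has the following property. Let the signal of $Z(n,0)$, with
$n\ge1$, enter at $P$. If the run from $(q_0,n,0)$ reaches $q_f$, then a signal leaves
at $P'$. If the run is infinite, then no signal ever leaves the circuit.
\end{proposition}

\subsection{The ray tracing problem}

Write $Z(2^k,0)=a_k+b_ki$, and let $\rho_k$ be the ray from $0$ with direction
$d_k=|a_k|+|b_k|i$. Let $x_k=-d_k/(2|b_k|)$.

\begin{theorem}\label{thm:main}
For every r.e.\ set $S\subseteq\NN$ there are a mirror system with integer endpoints
and an integer point $T$ such that the following are equivalent for all $k\in\NN$:
\begin{enumerate}
\item $k\in S$.
\item $\rho_k$ passes through $T$.
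\item $\rho_k$ escapes.
\item $x_k$ illuminates $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:periodic}
For every r.e.\ set $S\subseteq\NN$ there is a mirror system with integer endpoints
in which $\rho_k$ is periodic if and only if $k\in S$.
\end{theorem}

Taking $S$ to be r.e.-complete and using Proposition~\ref{prop:re}, we obtain:

\begin{corollary}
There is a planar mirror system for which ray tracing, escape and illumination are
r.e.-complete, and one for which periodicity is r.e.-complete. In particular, all
four problems are undecidable.
\end{corollary}

The only tilted rooms occur in the multipliers for $\gamma_1$ and $\gamma_2$. Hence
every mirror in these systems is parallel or perpendicular to a line of slope $0$,
$\pm\frac12$, $\pm\frac43$, $\pm\frac23$ or $\pm\frac{12}5$.

\section*{Appendix: Proofs}

\begin{proof}[of Lemma~\ref{lem:room}]
Subtract $v$, divide by $\gamma$, and reflect in the axes if necessary. These
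operations preserve admissibility, because $1/\gamma$ is a positive multiple of the
odd integer $\overline\gamma$. So we may assume that the room is $[0,w]\times[0,h]$
and that the ray leaves $0$ with direction $(a,b)$, where $a$ and $b$ are positive odd
integers.

Unfold the trajectory by reflecting the room in its sides. It becomes the half-line
$t(a,b)$ with $t\ge0$, and the corners become the lattice $w\ZZ\times h\ZZ$. The
first lattice point after $0$ is $(Aw,Bh)$, where $B/A=(b/a)(w/h)$ in lowest terms.
Before reaching it, the ray is reflected $A-1$ times in vertical sides and $B-1$
times in horizontal sides.

We have $\nu(B/A)=\nu(w)-\nu(h)$. If this is zero, then $A$ and $B$ are odd, so the
ray arrives at $(w,h)$ with direction $(a,b)$. If it is positive, then $A$ is odd and
$B$ is even, so the ray arrives at $(w,0)$ with direction $(a,-b)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:contact}]
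Let $v$ be the corner and $Z$ the direction of the line. The second rectangle lies in
a closed right-angled sector at $v$ that has $Z$ in its interior. Hence
$\langle x-v,Z\rangle>0$ for all its points $x\ne v$. In the same way,
$\langle x-v,Z\rangle<0$ for all points $x\neq v$ of the first rectangle. \qed
\end{proof}

Theorem~\ref{thm:wire} is proved in Appendix~B.

\begin{proof}[of Lemma~\ref{lem:threshold}]
The large rooms share the side $[0,\gamma]$, and their union is a rectangle. A
direction in the first standard quadrant points from $0$ into $\gamma D$ if its slope
exceeds $d/c$, and into $-i\gamma D$ if its slope is less than $d/c$. The same
direction points out of that room at the opposite corner, which is $(1+i)\gamma$ or
$(1-i)\gamma$ respectively, and into the output square attached there.

By Lemma~\ref{lem:contact}, each sufficiently small upright square meets the large
rooms only at its point of attachment. The small squares are disjoint from each
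other. So the complement of the rooms is connected, and we have a device.

The ray crosses three squares, and by Lemma~\ref{lem:room} none of them changes its
direction. Finally, $\nu(d/c)\ne0$ because $c+d$ is odd, so $d/c$ is not a signal.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:residue}]
The rooms have disjoint interiors. Each port lies in only one room, and on the
boundary of the rectangle $[-\frac13,p+\frac13]\times[-\frac13,p]$, which contains all
the rooms. So we have a device. No small square has a pinhole on an open side.

Write $s=b/a$ in lowest terms, with $a,b>0$. By Lemma~\ref{lem:room}, the ray enters
the large room at $(1,0)$ with direction $(a,b)$. Unfold it to the half-line
$(1+ta,tb)$. The corners and pinholes of the large room are integer points, and
unfolding preserves $\ZZ^2$. Since $a$ and $b$ are coprime, the ray can therefore
meet a corner or a pinhole only when $t$ is an integer and $p$ divides $1+ta$ or
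$tb$.

As $p\nmid ab$, the least such $t>0$ is the unique $k\in\{1,\dots,p-1\}$ with
$ka\equiv-1\pmod p$. At that moment the ray is on a vertical side, and
$kb\equiv-s\not\equiv0\pmod p$. Let $Y\in\{1,\dots,2p-1\}$ be the remainder of $kb$
modulo $2p$, so that $Y\ne p$.
\begin{itemize}
\item If $Y<p$, the ray is at height $y=Y$ and moves upwards. Then $s\equiv-y$.
\item If $Y>p$, the ray is at height $y=2p-Y$ and moves downwards. Then $s\equiv y$.
\end{itemize}
In both cases the ray passes through a pinhole into an output square with label
$s\bmod p$, and leaves at its port. All reflections were in horizontal or vertical
mirrors, so the signal is unchanged. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:switch}]
Take three copies $C$, $C_{\mathrm{yes}}$ and $C_{\mathrm{no}}$ of the residue gate,
with inputs $P$, $P_{\mathrm{yes}}$ and $P_{\mathrm{no}}$. Wire each output of $C$ to
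the same output of $C_{\mathrm{yes}}$ if its label is in $R$, and to the same output
of $C_{\mathrm{no}}$ otherwise. By Lemma~\ref{lem:residue}, a signal $s$ entering at
$P$ reaches the correct copy. It enters that copy at the output through which it left
$C$, so by \eqref{eq:rev} it leaves unchanged at the input. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:reflector}]
A direction in $I$ passes at $0$ from the input square into the large room. Its
reflection in $\RR\gamma$ passes at $u$ from the large room into the output square.
By Lemma~\ref{lem:contact}, the squares meet the large room only at $0$ and $u$. When
they are small they are disjoint, and we have a device.

Let $Z\in I$ be admissible. The ray that enters with the signal of $Z$ has direction
$Z$, because $Z\in Q$. It reaches $0$ with this direction. The second case of
Lemma~\ref{lem:room} applies to the large room, with $w=\pm2$ and $h=\pm1$. By
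\eqref{eq:refl}, the ray reaches $u$ with direction $\gamma^2\overline Z\in Q''$. It
then crosses the output square. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mult}]
Cut the circle of lines through $0$ at the lines spanned by
\[ 1,\quad i,\quad \overline\gamma,\quad i\overline\gamma,\quad
   \overline\gamma^{\,2},\quad i\overline\gamma^{\,2}, \]
and let $J_1,\dots,J_r$ be the remaining open arcs. The arcs
$\gamma^2J_1,\dots,\gamma^2J_r$ are the ones obtained by cutting at
\[ \gamma^2,\quad i\gamma^2,\quad \gamma,\quad i\gamma,\quad 1,\quad i. \]
All the listed Gaussian integers are odd, so no admissible direction lies on a cut.

Both axes are cuts of the first partition. Its arcs of positive slope therefore
divide the signals into intervals, at thresholds $|d/c|$ with $c+d$ odd. By
Lemma~\ref{lem:threshold}, a chain of threshold gates sends these intervals to
distinct ports; if there is only one interval we use a plain square. The same holds
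for the arcs of negative slope. Together the two chains form a circuit with a cable
$E$ and free ports $U_1,\dots,U_r$. If $Z$ enters $E$ and $\RR Z\in J_m$, then the
signal of $Z$ leaves at $U_m$. In the same way, the second partition gives a circuit
with a cable $E'$ and free ports $V_1,\dots,V_r$, where $V_m$ corresponds to
$\gamma^2J_m$.

For each $m$, let $I_m$ be one of the two opposite sectors swept out by the
conjugates of the lines in $J_m$. The first two cuts ensure that $I_m$ lies in a
standard quadrant. The next two ensure that it lies in a quadrant of $\gamma$. By
\eqref{eq:refl}, the last two ensure that its reflection in $\RR\gamma$ lies in a
standard quadrant. So the reflector for $(\gamma,I_m)$ is defined. Wire its input to
$U_m$ and its output to $V_m$.

Now let $Z$ enter $E$, with $\RR Z\in J_m$. One of $\pm\overline Z$ lies in $I_m$,
and it has the same signal as $Z$. By Lemma~\ref{lem:reflector}, the signal of
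$\gamma^2Z$ enters at $V_m$. Since $\RR\gamma^2Z\in\gamma^2J_m$, this is the port at
which $\gamma^2Z$ would leave if it entered $E'$. By \eqref{eq:rev}, $\gamma^2Z$
leaves $E'$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:re}]
Suppose the reflection times accumulate. The position of the ray then converges to a
point $v$. Near $v$, the mirrors lie on finitely many half-lines from $v$. Unfolding
fixes $v$ and turns the last part of the trajectory into a straight segment. If the
line of this segment contains $v$, there is no reflection away from $v$. Otherwise
the segment subtends an angle less than $\pi$ at $v$, while the angle subtended
between consecutive reflections has a positive lower bound. Both cases give a
contradiction.

Reflections in mirrors are rational affine maps. So the successive segments of a
rational ray can be computed exactly, and we can recognize when no further reflection
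occurs. This semidecides ray tracing, escape and periodicity. If a ray from a rational
point $x$ reaches a different rational point $y$, then unfolding shows that it points
towards a rational image of $y$. Hence illumination is semidecided by following all
rational rays from $x$ in parallel. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:code}]
The number $Z=Z(n_1,n_2)$ is the product of $1+i$ and an odd Gaussian integer, so $a$
and $b$ are odd. Its norm is
\[ a^2+b^2=2\cdot5^{2n_1}13^{2n_2}. \]
We check that $p_j\nmid ab$.

Suppose $n_j>0$. If $p_j$ divided one of $a$ and $b$, it would divide both. Then
$\overline{\gamma_j}$ would divide $Z$, contrary to unique factorization in $\ZZ[i]$.

If $n_1=0$, then $Z\equiv(1+i)(2i)^{n_2}\pmod5$, and both coordinates of the right
side are nonzero modulo $5$.

If $n_2=0$, we use $(3+4i)^3=-117+44i\equiv5i\pmod{13}$. It shows that $Z$ is
congruent modulo $13$ to a power of $5i$ times one of
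\[ 1+i,\qquad -1+7i,\qquad -31+17i. \]
None of these has a coordinate divisible by $13$, and multiplication by $5i$
preserves this property.

The statement about $(b/a)^2$ now follows from the formula for the norm. Finally, if
$n_1>0$, then $Z=(2+i)(x+yi)$ for integers $x$ and $y$. Thus $a=2x-y$ and $b=x+2y$.
This gives $a\equiv2b$, that is, $b/a\equiv3\pmod5$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sim}]
Add a new state $q_f'$ and the instruction $(q_f,1,+,q_f')$. The machine remains
reversible, and its first counter is positive whenever it reaches $q_f'$.

We use two auxiliary circuits. A \emph{relay} is a pair of plain squares, and passes
every admissible direction from one cable to another. The \emph{test for counter $j$}
is a pair of $(p_j,R_j)$-switches, where $R_j=\{x: x^2\equiv-1 \bmod p_j\}$. Their
inputs form its \emph{main cable}, their ports $P_{\mathrm{yes}}$ form its
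$\mathsf P$-cable, and their ports $P_{\mathrm{no}}$ form its $\mathsf Z$-cable. By
Lemma~\ref{lem:code}, if $Z(n_1,n_2)$ enters the main cable, then it leaves the
$\mathsf P$-cable if $n_j>0$ and the $\mathsf Z$-cable if $n_j=0$.

The circuit has three kinds of block.
\begin{itemize}
\item Each instruction $(q,j,x,q')$ has an \emph{action}, with an input cable and an
output cable. It is the multiplier for $\gamma_j$ if $x$ is $+$, the same multiplier
with its cables exchanged if $x$ is $-$, and a relay otherwise.
\item Each state $q$ has a \emph{fork}. If two instructions have source $q$, they are
a $\mathsf Z$ and a $\mathsf P$ instruction on some counter $j$. The fork is then the
test for counter $j$. Its input is the main cable, and its other two cables are
joined to the inputs of the corresponding actions. Otherwise the fork is a relay,
joined to the action of the instruction with source $q$ if there is one.
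\item Each state $q$ has a \emph{join}. If two instructions have target $q$, they are
again a $\mathsf Z$ and a $\mathsf P$ instruction on some counter $j$. The join is
then the test for counter $j$. Its output is the main cable, and its other two cables
are joined to the outputs of the corresponding actions. Otherwise the join is a
relay, fed by the action of the instruction with target $q$ if there is one.
\end{itemize}
For each state, connect the output of its join to the input of its fork.

Suppose the machine takes a step from $(q,n_1,n_2)$ to $(q',n_1',n_2')$, and that
$Z(n_1,n_2)$ enters the fork of $q$. The fork sends it to the action of the
instruction that is executed. By Theorem~\ref{thm:mult} and \eqref{eq:rev}, the
action outputs $Z(n_1',n_2')$. If the join of $q'$ is the test for counter $j$, this
direction arrives on the $\mathsf Z$-cable when $n_j'=0$ and on the $\mathsf P$-cable
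when $n_j'>0$. By \eqref{eq:rev} it then leaves the main cable. So in every case
$Z(n_1',n_2')$ enters the fork of $q'$. By induction, the circuit follows the whole
run.

The join of $q_0$ and the fork of $q_f'$ are relays, each with one unused cable. It
remains to replace these cables by single ports. If $n_1>0$, Lemma~\ref{lem:code}
shows that the signal of $Z(n_1,n_2)$ is $3$ modulo $5$ when the slope is positive,
and $2$ modulo $5$ when it is negative. Join each of the two cables to the cable
$(P_{\mathrm{yes}},P_{\mathrm{no}})$ of its own $(5,\{3\})$-switch, and let $P$ and
$P'$ be the inputs of these switches. The first switch puts $Z(n,0)$ on the correct
wire. The second, traversed backwards, brings the final signal to $P'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Take the machine of Theorem~\ref{thm:morita} and the circuit of
Proposition~\ref{prop:sim}. Wire $P$ to the upper right port of a new plain square,
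and $P'$ to the lower left port of another. By Theorem~\ref{thm:wire}, the result is
realized by a layout in which these squares are $[0,1]^2$ and $[L-1,L]^2$. Put
$T=L+Li$.

Add as mirrors the four open sides of the box $B=[0,L]\times[-1,L]$, with the point
$0$ removed. They meet the existing mirrors only along sides of the two squares, and
we merge overlapping collinear mirrors. This does not affect rays inside the rooms,
and $0$ and $T$ still lie on no mirror.

The ray $\rho_k$ enters the first square with the signal of $Z(2^k,0)$. If $k\in S$,
it eventually crosses the second square and leaves $B$ through the corner $T$, so it
escapes. If $k\notin S$, it stays in the other rooms forever, so it neither reaches
$T$ nor escapes. Thus the first three conditions are equivalent.

The point $x_k$ has negative real part and imaginary part $-\frac12$. A ray from
$x_k$ that meets $B$ does so first on the left side. At an endpoint of that side, the
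ray only touches $B$ and never returns. At any other point of the side except $0$, it
is reflected and escapes. The ray through $0$ continues as $\rho_k$. Hence $x_k$
illuminates $T$ if and only if $\rho_k$ passes through $T$.

Finally, multiply the mirror system and $T$ by a common denominator of the endpoints.
The argument applies to the enlarged system with the same $\rho_k$ and $x_k$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:periodic}]
Take two copies of the circuit of Proposition~\ref{prop:sim}, with ports $P_1,P_1'$
and $P_2,P_2'$, and one plain square. Wire the upper right port of the square to
$P_1$, wire $P_1'$ to $P_2'$, and wire $P_2$ to the lower left port of the square.
Realize this circuit by Theorem~\ref{thm:wire}, translate the lower left port of the
square to $0$, and clear denominators.

Let $s$ be the signal of $Z(2^k,0)$. If $k\in S$, then $(P_1,s)\to(P_1',s')$ for some
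$s'$, and $(P_2',s')\to(P_2,s)$ by \eqref{eq:rev}. So $\rho_k$ enters the square
again at $0$ with signal $s$, and hence with its starting direction. If $k\notin S$,
the ray stays in the first copy forever and never returns to $0$. \qed
\end{proof}

\section*{Appendix B: Laying the wires}

We prove Theorem~\ref{thm:wire}. Translate the devices by rational vectors into
pairwise disjoint closed discs inside $(1,L-1)^2$, for a large integer $L$. The two
distinguished plain squares, if present, are instead taken to be $[0,1]^2$ and
$[L-1,L]^2$.

The \emph{outer quadrant} of a port is the quadrant at the port opposite to its room.
By the definition of a port, there is a connected open set $U\subseteq(0,L)^2$ that
misses all rooms and contains the outer quadrant near every wired port.

\begin{lemma}\label{lem:paths}
The wires can be drawn as simple polygonal paths with rational vertices, lying in $U$
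except for their ends, so that the following hold.
\begin{enumerate}
\item Every edge is horizontal, vertical or \emph{oblique}, where oblique means that
its slope is a nonzero rational of valuation $0$. The two end edges of a path are
oblique and lie in the outer quadrants of their ports.
\item Consecutive oblique edges point into the same standard quadrant. Every
horizontal or vertical edge lies between two oblique edges, which point into the two
different standard quadrants adjacent to its direction.
\item The paths meet in finitely many points. Each such point lies on exactly two
paths, in the interiors of an edge of slope $1$ and an edge of slope $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the wires as smooth simple arcs in $U$, in general position, following the
bisector of the outer quadrant near each end. After local modifications, each crossing
is a rational point near which the two arcs are straight, with slopes $1$ and $-1$.
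We may also assume that there are finitely many horizontal and vertical tangents,
each at a strict local extremum of a coordinate.

Replace a small neighbourhood of each extremum by a horizontal or vertical chord.
Replace the remaining parts, which are strictly monotone in both coordinates, by fine
inscribed polygons, with no vertex at a crossing. Then move the vertices slightly to
rational points, keeping the chords horizontal or vertical and keeping the straight
parts at the ends and crossings on their lines. All requirements now hold, except
possibly the condition on valuations.

Let $(X,Y)$ be the vector of an edge that violates this condition. Choose $N$ large,
with $-N<\min(\nu(X),\nu(Y))$, and choose odd multiples $x$ and $y$ of $2^{-N}$ close
to $X/2$ and $Y/2$. The four numbers $x$, $y$, $X-x$ and $Y-y$ all have valuation
$-N$. Replace the edge by two edges with vectors $(x,y)$ and $(X-x,Y-y)$. Both are
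oblique and point into the same quadrant as the old edge. They can be taken
arbitrarily close to it, so they create no new intersections. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:wire}]
Cover the paths of Lemma~\ref{lem:paths} by upright rooms of three kinds.
\begin{itemize}
\item At each crossing, put a small square whose diagonals lie on the two paths.
\item On each horizontal or vertical edge, put a rectangle that has this edge as a
side. Place it on the side opposite to the two adjacent edges, and give it thickness
$2^{-N}$, where $-N$ is less than the valuation of the length of the edge.
\item Cut what remains of the oblique edges into short pieces at rational points, and
take the rectangle that has each piece as a diagonal.
\end{itemize}
The new pinholes are the points where a path passes from one room to the next.

Consecutive rooms of a path lie in opposite quadrants at their common corner. The
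same holds for an end room and the room at its port. Along a monotone part of a path,
non-consecutive rooms are disjoint. At a turn, the incoming and outgoing rooms lie
beyond opposite ends of the horizontal or vertical edge. At a crossing, the four
adjacent chains lie in the four quadrants opposite to the square at its corners. All
remaining pairs of rooms, including those of the devices, are close to disjoint
compact sets. They are therefore disjoint once $N$ is large and the pieces are short.

Thus we have a layout in which the new rooms meet each other and the devices only at
the intended corners, and the new rooms lie in $(0,L)^2$. No pinhole lies on an open
side of a new room, and the devices are unaffected.

Let an admissible ray leave a wired port. It points into the outer quadrant, so it
enters the first room of the path. In a room of the first or third kind, the side
lengths have equal valuations. By Lemma~\ref{lem:room}, the ray reaches the other end
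of the diagonal with its direction unchanged. In a room of the second kind, the same
lemma takes the ray to the other end of the edge and reflects its direction in that
edge. By the second condition of Lemma~\ref{lem:paths}, the ray points into the next
room in each case. All its reflections are in horizontal or vertical mirrors, so it
enters the port at the other end of the wire with its original signal. \qed
\end{proof}

\end{document}
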